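\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\bt}{b^{(2)}}
\DeclareMathOperator{\ATF}{ATF}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cd}{cd}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\renewcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Local quasiconvexity and free affine actions\\ on archimedean trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Rips' theorem, a finitely generated group acting freely by isometries on a $\Lambda$-tree with $\Lambda\leq\R$ is a free product of abelian groups and surface groups. We show that the affine counterpart of this class is far larger: every cubulated locally quasiconvex hyperbolic group has a finite index subgroup that acts freely and affinely on such a tree. This applies to all one-relator groups with torsion and to generic one-relator groups on at least three generators. In particular there are examples with no splitting over a cyclic subgroup.

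Conversely, a finitely generated group with such an action is metabelian or has positive first $\ell^2$-Betti number, and its higher $\ell^2$-Betti numbers vanish. It follows that a two-dimensional cubulated hyperbolic group virtually admits such an action if and only if it is locally quasiconvex.
\end{abstract}

\section{Introduction}

A basic question about $\Lambda$-trees is which groups can act on them freely. For isometric actions and archimedean $\Lambda$, that is, $\Lambda\leq\R$, the answer is Rips' theorem \cite{BF,GLP}: a finitely generated group with such an action is a free product of free abelian groups and surface groups. For other $\Lambda$ there are more examples, but they still decompose. Bass \cite{Bass} treats $\Z\times\Lambda_0$-trees, Guirardel \cite{Gui} treats $\R^n$-trees, and Kharlampovich, Myasnikov and Serbin \cite{KMS} treat finitely presented groups with $\Lambda$ arbitrary. Their work shows that a non-cyclic hyperbolic group acting freely by isometries on a $\Lambda$-tree splits over a cyclic (possibly trivial) subgroup. Our reference for $\Lambda$-trees is \cite{Chiswell}.

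An action on a $\Lambda$-tree is \emph{affine} if $d(gx,gy)=\beta_g\,d(x,y)$ for a homomorphism $g\mapsto\beta_g$ to the group of order-preserving automorphisms of $\Lambda$. It is \emph{free} if no non-trivial element stabilises a point or a segment, and a group with a free affine action on a $\Lambda$-tree is called $\ATF(\Lambda)$. We say that a group is \emph{archimedean ATF} if it is $\ATF(\Lambda)$ for some $\Lambda\leq\R$. In this case each $\beta_g$ is multiplication by a positive real number.

Affine actions on $\R$-trees were studied by Paulin \cite{Paulin} and Liousse \cite{Liousse}, and the theory for general $\Lambda$ is due to O~Rourke \cite{OR1}. If $\Lambda$ is unrestricted, very many groups act freely on linear trees \cite{OR2,OR3}. For $\Lambda$ of finite rank, the known results resemble the isometric ones. Liousse's examples are not covered by Rips' theorem, but they act freely by isometries on $\Z^n$-trees \cite{MOR}. O~Rourke \cite{OR2} extends Bass's decomposition and combination theorems to the affine case. He deduces that many cyclic HNN extensions of free groups are $\ATF(\Z\times\Q)$, and that finitely generated $\ATF(\Z^n)$ groups in which no line is reversed are relatively hyperbolic and locally quasiconvex.

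We show that local quasiconvexity is what matters here, and that cyclic splittings are not needed even in rank one. Recall that a hyperbolic group is \emph{locally quasiconvex} if all its finitely generated subgroups are quasiconvex. It is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex; by \cite{Agol} it is then virtually compact special.

\begin{theorem}\label{main}
Every cubulated locally quasiconvex hyperbolic group has a finite index subgroup which is archimedean ATF.
\end{theorem}

In the opposite direction we obtain a restriction on arbitrary finitely generated groups. We write $\bt_n$ for the $n$th $\ell^2$-Betti number \cite{Lueck}.

\begin{theorem}\label{necessary}
Let $H$ be a finitely generated archimedean ATF group. Then $\bt_n(H)=0$ for $n\geq2$, and either $H$ is metabelian or $\bt_1(H)>0$.
\end{theorem}

Together these give an affine counterpart of Rips' theorem, up to finite index, for a large class of hyperbolic groups. The class includes all finitely presented $C'(1/6)$ groups.

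\begin{theorem}\label{classification}
Let $G$ be a cubulated hyperbolic group. Suppose that $\cd_\Q G\leq2$, or that every finitely generated subgroup of $G$ is hyperbolic. Then $G$ is virtually archimedean ATF if and only if it is locally quasiconvex.
\end{theorem}

In \S\ref{sec-class} we deduce that a one-relator group is virtually archimedean ATF whenever the primitivity rank of its relator is not $2$. This gives archimedean ATF groups whose boundary is a Menger curve or a Sierpi\'nski carpet. No finite index subgroup of such a group acts freely by isometries on any $\Lambda$-tree, or freely and affinely on a $\Z^n$-tree.

The proof of Theorem~\ref{main} starts from a theorem of Fisher, Linton and S\'anchez-Peralta \cite{FLS}, by which the groups concerned are virtually free-by-cyclic. (Throughout, the free kernel may have infinite rank.) In \S\ref{sec-comb} we prove a combination theorem for HNN extensions of free groups along free factors of any rank. The tree is built in the same way as the limit tree of a train track map, and dilating elements may have fixed points in its real completion. That such a point can fall in a gap of a $\Lambda$-tree is illustrated in \cite[\S3.1]{OR2} by a map of the dyadic rationals. We use a parity argument to show that all the fixed points fall in gaps at once, provided the branch points are not periodic. In \S\ref{sec-fbc} we remove the periodic branch points, one at a time, by passing to cyclic covers.

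In \S\ref{sec-branch} we bound the branching of a free affine action by the first $\ell^2$-Betti number, and prove Theorem~\ref{necessary}. For free groups this bound is a version of the index inequality of Gaboriau and Levitt \cite{GL}.

Two questions are left open. We do not know whether the passage to a finite index subgroup in Theorem~\ref{main} is needed for torsion-free groups. Nor do we know whether every hyperbolic archimedean ATF group is cubulated and locally quasiconvex.

\section{A combination theorem for archimedean trees}\label{sec-comb}

In this section and the next we consider groups of the form
\begin{equation}\label{hnn}
G=\langle F,t\ |\ tat^{-1}=\phi(a)\ (a\in A)\rangle,
\end{equation}
where $F$ is a free group of finite rank, $A$ is a free factor of $F$, and $\phi:A\to F$ is an injective homomorphism. Such a group is torsion-free. Let $\chi:G\to\Z$ be the homomorphism with $\chi(F)=0$ and $\chi(t)=1$.

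Let $T$ be the Bass--Serre tree, in which the vertex $gF$ is joined to $gtF$. We call $\chi(g)$ the \emph{height} of $gF$. The edges descending from the vertex $F$ correspond to the cosets $xA$ ($x\in F$), and their stabilisers are the groups $xAx^{-1}$. We will use the following observation several times.

\medskip
\noindent($\dagger$)\ \ If a subtree of $T$ contains at most one descending edge at each vertex, then every geodesic in it first descends and then ascends. (Either part may be empty.)
\medskip

All actions on simplicial trees are without inversions. We write $\Y(x,y,z)$ for the median of three points of a tree.

\begin{theorem}\label{comb}
Let $G$ be as in (\ref{hnn}). Suppose that the following are given:
\begin{enumerate}
\item[(a)] a simplicial tree $W$ on which $F$ acts freely with finite quotient;
\item[(b)] an $A$-invariant subtree $U$ of $W$ such that $xU\cap U=\emptyset$ for $x\in F\setminus A$;
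\item[(c)] a topological embedding $f:U\to W$ with $f(ay)=\phi(a)f(y)$ for $a\in A$, which maps every vertex of $U$ to a vertex of $W$ outside $FU$.
\end{enumerate}
Then for every sufficiently large transcendental number $\lambda$ there is a finitely generated $\Z[\lambda^{\pm1}]$-submodule $\Lambda$ of $\R$, and a free affine action of $G$ on a $\Lambda$-tree in which $g$ has dilation factor $\lambda^{\chi(g)}$.
\end{theorem}

\pf
\emph{The group $\Lambda$.}
Let $E$ be the finite set of $F$-orbits of unoriented edges of $W$. Let $E_0$ consist of the orbits contained in $FU$, and put $E_1=E\setminus E_0$. By (b), $E_0$ is also the set of $A$-orbits of edges of $U$. For $e\in E_0$ and $e'\in E$, let $n(e,e')$ be the number of edges of the path $f(e)$ that lie in the orbit $e'$. Let $P$ and $Q$ be the $E_0\times E_0$ and $E_0\times E_1$ blocks of this matrix. By (c) the first edge of $f(e)$ lies in $E_1$, so no row of $Q$ is zero.

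Take a transcendental $\lambda>1$ greater than the spectral radius of $P$. Choose positive reals $\ell(e)$ ($e\in E_1$) that are linearly independent over $\Q(\lambda)$, and put
$$\ell|_{E_0}=(\lambda I-P)^{-1}Q\,\ell|_{E_1}=\sum_{k\geq0}\lambda^{-k-1}P^kQ\,\ell|_{E_1}.$$
All the lengths $\ell(e)$ are positive, and
\begin{equation}\label{lengths}
\lambda\,\ell(e)=\sum_{e'\in E}n(e,e')\,\ell(e')\qquad(e\in E_0).
\end{equation}
Put $R=\Z[\lambda^{\pm1}]$, and let $\Lambda$ be the $R$-submodule of $\R$ generated by the $\ell(e)$, $e\in E$.

\medskip
\emph{A parity homomorphism.}
Put $\bar R=R/2R=\mathbb{F}_2[\lambda^{\pm1}]$. Define $\omega(e)\in\bar R$ to be $1$ if exactly one endpoint of $e$ lies in $FU$, and $0$ otherwise. We claim that there is an $R$-linear map $\psi:\Lambda\to\bar R$ with $\psi(\ell(e))=\omega(e)$ for all $e\in E$.

Let $M$ be the $R$-module with generators $E$ and relations $\lambda e=\sum_{e'}n(e,e')e'$ ($e\in E_0$). By (\ref{lengths}), $\ell$ extends to a surjection $M\to\Lambda$. For $e\in E_0$ we have $\omega(e)=0$. We also have $\sum_{e'}n(e,e')\omega(e')=0$, since $f(e)$ begins and ends outside $FU$. So $\omega$ extends to $M$ as well.

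Put $p=\det(\lambda I-P)$. Multiplying the relations by the adjugate of $\lambda I-P$ shows that $pM$ lies in the span of $E_1$, and $\ell$ is injective on this span. Thus $\ell(m)=0$ implies $pm=0$. Since $p$ is monic, its image in the domain $\bar R$ is non-zero, so $\omega(m)=0$. This proves the claim.

\medskip
\emph{The tree.}
Make $W$ into a $\Lambda$-tree by replacing each edge in the orbit $e$ by the interval $[0,\ell(e)]_\Lambda$. By (\ref{lengths}) and the equality $\lambda\Lambda=\Lambda$, we may take $f$ to be a bijection from $U$ onto the subcomplex $f(U)$ that multiplies distances by $\lambda$.

The set $G\times_FW$ is a disjoint union of \emph{pieces} $gW$, one for each vertex $gF$ of $T$. Give $gW$ the metric of $W$ multiplied by $\lambda^{\chi(g)}$. Let $X$ be obtained by making the identifications
$$gt\cdot y=g\cdot f(y)\qquad(g\in G,\ y\in U).$$
Thus, for each edge of $T$, the two adjacent pieces are glued by an isometry along a subcomplex of each.

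Subcomplexes are closed subtrees. The union of two $\Lambda$-trees glued along a closed subtree is a $\Lambda$-tree in which both are closed: it is obtained from the first by attaching, at single points, the fibres of the projection of the second onto the common subtree. Adding one piece at a time, we see that $X$ is a $\Lambda$-tree in which every piece embeds isometrically. The group $G$ acts on $X$, and $g$ has dilation factor $\lambda^{\chi(g)}$.

For $x\in X$, the pieces containing $x$ are indexed by the vertices of a subtree $T_x$ of $T$. A piece $gW$ meets its lower neighbours in the subtrees $gzU$ ($z\in F/A$), and these are disjoint by (b). So $(\dagger)$ applies to $T_x$.

\medskip
\emph{Elements with $\chi(g)=0$.}
Suppose that $gx=x$ and $\chi(g)=0$. Take a vertex $u$ of $T_x$. Then $gu$ is a vertex of $T_x$ of the same height. The lowest vertex of $[u,gu]$ is reached from both $u$ and $gu$ by descending the same number of steps in $T_x$, so it is fixed by $g$. Thus $g$ stabilises a piece and fixes a point of it. By (a), $g=1$.

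\medskip
\emph{Elements with $\chi(g)\neq0$.}
Let $V\subseteq X$ be the set of points that are vertices of some piece, and let $w$ be a vertex of $gW$. If $w\notin gFU$, then $gF$ is the lowest vertex of $T_w$. If $w\in gFU$, then by (c) the lowest vertex of $T_w$ is one step below $gF$. In either case put $h(w)=\lambda^k\in\bar R$, where $k$ is the height of the lowest vertex of $T_w$. Then $h(g'w)=\lambda^{\chi(g')}h(w)$ for all $g'\in G$.

If $w$ and $w'$ are the endpoints of an edge of $gW$ of type $e$, then $h(w)+h(w')=\lambda^{\chi(g)}(1+\lambda^{-1})\omega(e)$. In other words,
\begin{equation}\label{parity}
h(w)+h(w')=(1+\lambda^{-1})\,\psi(d(w,w')).
\end{equation}
In any $\Lambda$-tree we have $d(x,z)\equiv d(x,y)+d(y,z)$ modulo $2\Lambda$. Adjacent pieces share a vertex, so any two points of $V$ are joined by a chain of edges of pieces. Hence (\ref{parity}) holds for all $w,w'\in V$. We may therefore extend $h$ to $X$ by
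$$h(x)=h(w)+(1+\lambda^{-1})\,\psi(d(w,x)),$$
which is independent of $w\in V$. The extension satisfies $h(gx)=\lambda^{\chi(g)}h(x)$. Moreover $h(x)\neq0$, since it takes the value $1$ at $\lambda=1$. So $gx=x$ forces $\chi(g)=0$.

Thus point stabilisers are trivial. If $g$ stabilises a segment then $g^2$ fixes its endpoints, so $g=1$ because $G$ is torsion-free.
\qed

For example, let $u_1,\ldots,u_k$ be any words in the letters $a_j,c_j,d_j$ ($1\leq j\leq k$) such that each $c_iu_id_i$ is reduced. Then
$$\langle a_1,c_1,d_1,\ldots,a_k,c_k,d_k,t\ |\ ta_it^{-1}=c_iu_id_i\ (1\leq i\leq k)\rangle$$
is archimedean ATF. To see this, let $W/F$ consist of a rose $U/A$ with petals $a_i$, a rose with petals $c_i$ and $d_i$, and an edge joining their vertices. The relations define an immersion of the first rose which sends its vertex to the vertex of the second.

\section{Free affine actions of free-by-cyclic groups}\label{sec-fbc}

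By a \emph{mapping torus} we mean the ascending HNN extension defined by an injective endomorphism of a non-trivial free group of finite rank. The aim of this section is the following.

\begin{theorem}\label{fbc}
Let $G$ be a finitely generated free-by-(infinite cyclic) group with no subgroup isomorphic to a mapping torus. Then $G$ has a normal subgroup with finite cyclic quotient which is archimedean ATF.
\end{theorem}

By Feighn and Handel \cite[Proposition 2.3]{FH} (see also \cite{Linton}), $G$ has a presentation (\ref{hnn}). Write $F=A*B$. If $A=1$ then $G$ is free and there is nothing to prove, so we assume $A\neq1$.

For $x\in F$ put $x_{(n)}=t^nxt^{-n}$. Put $A_n=t^nAt^{-n}$, $B_n=t^nBt^{-n}$, and $F_n=\langle A,B_0,\ldots,B_{n-1}\rangle$. Then
$$F_{n+1}=F_n*_{A_n}(A_n*B_n)=F_n*B_n,\qquad A_{n+1}\leq A_n*B_n.$$
The quotient of $T$ by $G_m=\chi^{-1}(m\Z)$ is a circuit of length $m$. So $G_m$ has a presentation of the form (\ref{hnn}), with $F$, $t$ and $\phi$ replaced by $F_m$, $t^m$ and $a\mapsto a_{(m)}$. We will replace $G$ by $G_m$ twice.

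The first lemma is a form of the acylindricity of this splitting established by Linton \cite{Linton}. We include a proof of the case that we need.

\begin{lemma}\label{acyl}
For some $m\geq1$, the group $A_m$ meets every $F_m$-conjugate of $A$ trivially.
\end{lemma}

\pf
Since $A$ is malnormal in $F$, observation $(\dagger)$ applies to the fixed subtree of any non-trivial element. Let $e$ be the edge descending from the vertex $F$ whose stabiliser is $A$. Let $\mathcal P_n$ be the set of descending paths $\gamma$ of $n$ edges that begin with $e$ and have non-trivial pointwise stabiliser $A_\gamma$.

The stabiliser of the last vertex of $\gamma$ is a conjugate of $A*B$, and the descending edges there correspond to the cosets of the factor $A$. By the Kurosh subgroup theorem, $A_\gamma$ is the free product of a free group and groups $A_{\gamma'}$, one for each $A_\gamma$-orbit of extensions $\gamma'\in\mathcal P_{n+1}$ of $\gamma$. It follows that
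$$c_n=\sum_{\gamma\in\mathcal P_n/A}(2\rk A_\gamma-1)$$
is finite and non-increasing. Moreover $c_{n+1}=c_n$ only if each $\gamma\in\mathcal P_n$ has an extension $\gamma'$ with $A_{\gamma'}=A_\gamma$.

Suppose that no $\mathcal P_n$ is empty. Then for large $n$ each $\gamma\in\mathcal P_n$ extends to a descending ray with the same stabiliser, and to no other descending ray with non-trivial stabiliser. So descending rays with non-trivial pointwise stabiliser exist, they fall into finitely many $G$-orbits, and their stabilisers have finite rank. Take such a ray, and let $\rho_i$ be obtained from it by deleting $i$ edges. Then $g\rho_j=\rho_i$ for some $g\in G$ and $i<j$. The pointwise stabiliser $C$ of $\rho_i$ fixes $\rho_j$, so $gCg^{-1}\leq C$. As $\chi(C)=0$ and $\chi(g)\neq0$, the group $\langle C,g\rangle$ is a mapping torus, contrary to hypothesis.

Hence for some $m\geq1$ no non-trivial element fixes a descending path of $m+1$ edges. If $x\in F_m$, an element of $A_m\cap xAx^{-1}$ fixes the vertices $t^mF$ and $xt^{-1}F$, which have heights $m$ and $-1$. By $(\dagger)$ such an element is trivial.
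\qed

Replacing $G$ by $G_m$, we now assume that $\phi(A)$ meets every $F$-conjugate of $A$ trivially. For non-surjective endomorphisms, a condition of this kind leads to a representation by an immersion; see Mutanguha \cite{Mut}. Theorem~\ref{comb} also requires that the vertices leave $U$, and the next lemma arranges this.

\begin{lemma}\label{escape}
For some $m\geq1$ there is an action of $F_m$ on a simplicial tree $Z$, with finite quotient and trivial edge stabilisers, such that
\begin{enumerate}
\item[(a)] some vertex $o$ has stabiliser $A$, and all vertices outside $F_mo$ have trivial stabiliser;
\item[(b)] $A_m$ acts freely, and its minimal subtree has no branch point in $F_mo$.
\end{enumerate}
\end{lemma}

\pf
Fix a basis $\mathcal B$ of $B$. Let $Z_1$ be the tree with vertex set $F/A=Fo$ and edges $x\varepsilon_b$ from $xo$ to $xbo$ ($x\in F$, $b\in\mathcal B$). Our assumption says that $\phi(A)$ acts freely on $Z_1$. Let $D$ be its minimal subtree. We regard $D$ as a free cocompact $A$-tree by putting $a\cdot y=\phi(a)y$. Let $\mathcal M$ be the set of midpoints of edges of $D$. By a \emph{rule} we mean a function $\sigma:\mathcal B\times\{-,+\}\to\mathcal M$.

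\medskip
\emph{The trees $Z_n$.}
Given rules $\sigma_1,\sigma_2,\ldots$, we construct $F_n$-trees $Z_n$ satisfying (a), with finite quotient and trivial edge stabilisers. We also construct maps $\iota_n:\mathcal M\to Z_n\setminus F_no$ which preserve betweenness and satisfy $\iota_n(a\cdot y)=a_{(n)}\iota_n(y)$. The map $\iota_1$ is the inclusion.

Given $Z_n$, subdivide it equivariantly so that $\iota_n(\mathcal M)$ consists of vertices. To form $Z_{n+1}$, take the disjoint union of copies $xZ_n$ ($x\in F_{n+1}/F_n$), and add a free orbit of edges for each $b\in\mathcal B$. The orbit is represented by an edge $\varepsilon^n_b$
$$\mbox{from}\quad\iota_n\sigma_n(b,-)\quad\mbox{to}\quad b_{(n)}\,\iota_n\sigma_n(b,+).$$
Collapsing the copies of $Z_n$ gives the Bass--Serre tree of $F_n*B_n$ with respect to the basis $t^n\mathcal Bt^{-n}$, so $Z_{n+1}$ is a tree. The collapsed tree contains a copy of $Z_1$, in which $x\varepsilon_b$ corresponds to $x_{(n)}\varepsilon^n_b$ for $x\in F$. Let $\iota_{n+1}$ send the midpoint of $x\varepsilon_b$ to the midpoint of $x_{(n)}\varepsilon^n_b$. This map has the required properties. Also $A_{n+1}$ acts freely on $Z_{n+1}$, because its non-trivial elements are hyperbolic on the collapsed tree.

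\medskip
\emph{Tripods.}
Call a triple $(y_1,y_2,y_3)\in\mathcal M^3$ \emph{$n$-good} if
$$\Y(\iota_ny_1,\iota_ny_2,\iota_ny_3)\notin F_no.$$
This property is $A$-invariant. A collinear triple is $n$-good for every $n$, since the median in question is then one of the $\iota_ny_i$.

A \emph{tripod} is a triple of midpoints of three distinct edges of $D$ with a common vertex. A non-collinear triple determines a tripod, namely the one at its median that points towards its three entries. Since $\iota_n$ preserves betweenness, the triple is $n$-good if and only if this tripod is. Let $\mathcal T$ be the finite set of $A$-orbits of tripods.

Let $\tau$ be a tripod with centre $xo$. Its $i$th edge is $xa_i\varepsilon_b$ or $xa_ib^{-1}\varepsilon_b$, for some $a_i\in A$ and $b\in\mathcal B$. Put $\eta_i=(b,-)$ in the first case and $\eta_i=(b,+)$ in the second. The three pairs $(a_i,\eta_i)$ are distinct. For a rule $\sigma$ put
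$$\sigma[\tau]=\big(a_1\cdot\sigma(\eta_1),\ a_2\cdot\sigma(\eta_2),\ a_3\cdot\sigma(\eta_3)\big).$$
The $A$-orbit of this triple depends only on $\sigma$ and the $A$-orbit of $\tau$. In $Z_{n+1}$, the three edges corresponding to $\tau$ are attached to the copy $x_{(n)}Z_n$ at the points $x_{(n)}\iota_n(a_i\cdot\sigma_n(\eta_i))$. The median of their midpoints is the median of these attaching points. Therefore
\begin{equation}\label{good}
\tau\mbox{ is }(n+1)\mbox{-good}\iff\sigma_n[\tau]\mbox{ is }n\mbox{-good}.
\end{equation}
Define a self-map $\sigma_*$ of $\mathcal T\cup\{0\}$ as follows. Put $\sigma_*0=0$, and put $\sigma_*\tau=0$ if $\sigma[\tau]$ is collinear. Otherwise let $\sigma_*\tau$ be the orbit of the tripod determined by $\sigma[\tau]$.

\medskip
\emph{Removing one tripod.}
We claim that for each $\tau\in\mathcal T$ there is a rule $\sigma$ with $\sigma_*\tau=0$. If the $\eta_i$ are not all equal, we may suppose that $\eta_1\neq\eta_2$. Then we choose $\sigma$ with $a_1\cdot\sigma(\eta_1)=a_2\cdot\sigma(\eta_2)$, and $\sigma[\tau]$ is collinear.

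If the $\eta_i$ are all equal, then $g=a_2^{-1}a_1$ and $g'=a_2^{-1}a_3$ are non-trivial. It suffices to find $y\in\mathcal M$ such that $g\cdot y$, $y$ and $g'\cdot y$ are collinear, and to put $\sigma(\eta_1)=y$. If $g$ and $g'$ commute, take $y$ on their common axis in $D$. If not, the axis of $g'$ has bounded projection to the axis of $g$. Take $y$ on the axis of $g$, beyond this projection in the direction in which $g$ translates. Then $[y,g\cdot y]$ sets out forwards along the axis of $g$, while $[y,g'\cdot y]$ sets out backwards. So $y\in[g\cdot y,g'\cdot y]$, and the claim is proved.

\medskip
\emph{Conclusion.}
By the claim, a non-empty subset of $\mathcal T$ has an image with fewer non-zero elements under a suitable $\sigma_*$. So there are rules $\sigma_1,\ldots,\sigma_{m-1}$ such that the composite $(\sigma_1)_*\circ\cdots\circ(\sigma_{m-1})_*$ is identically $0$. (We choose $\sigma_{m-1}$ first and $\sigma_1$ last. If $\mathcal T$ is empty we take $m=1$.) By (\ref{good}), every triple is $m$-good.

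Put $Z=Z_m$. The subtree spanned by $\iota_m(\mathcal M)$ is $A_m$-invariant, so it contains the minimal subtree of $A_m$. Each of its branch points is the median of three points of $\iota_m(\mathcal M)$, and so lies outside $F_mo$.
\qed

\noindent\textbf{Proof of Theorem~\ref{fbc}: }
Replace $G$ by $G_m$ once more, so that $F$ acts on a tree $Z$ as in Lemma~\ref{escape}. Subdivide $Z$ so that no two vertices of $Fo$ are adjacent. Let $U$ be the minimal subtree of $\phi(A)$ in $Z$, regarded as an $A$-tree via $\phi$. Its points in $Fo$ have valence two in $U$. We may therefore give $U$ the simplicial structure whose vertices are the vertices of $Z$ in $U\setminus Fo$. The group $A$ acts on $U$ freely and with finite quotient.

Form $W$ from $Z$ by replacing each vertex $xo$ by a copy $xU$ of this $A$-tree, and reattaching the incident edges equivariantly to vertices of that copy. This is possible because $A$ permutes the edges at $o$ freely. Conditions (a) and (b) of Theorem~\ref{comb} hold.

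Each vertex of $U$ is a vertex of $Z$ outside $Fo$, and so determines a vertex of $W$ outside $FU$. This defines $f$ on vertices. Extend $f$ equivariantly, sending each edge homeomorphically onto a geodesic. Under the collapse $W\to Z$, the path $f(e)$ maps onto $e$. A point of $Fo$ lies on at most one edge of $U$, so the images of distinct edges meet only in the images of common vertices. Thus $f$ is an embedding, and condition (c) holds. Now apply Theorem~\ref{comb}.
\qed

\section{Branching and $\ell^2$-Betti numbers}\label{sec-branch}

In this section $\Lambda$ is any ordered abelian group. A point $p$ of a $\Lambda$-tree $X$ determines a partition of $X$, whose parts are $\{p\}$ and the directions at $p$. For $\Omega\subseteq X$ let $v_\Omega(p)$ be the number of parts that meet $\Omega$, and put
$$m_\Omega(p)=\max\{0,\ v_\Omega(p)-2\}.$$
This is increasing in $\Omega$, and $m_{g\Omega}(gp)=m_\Omega(p)$ for every affine automorphism $g$. If $\Sigma$ is finite then
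\begin{equation}\label{count}
\sum_{p\in X}m_\Sigma(p)=\max\{0,\ |\Sigma|-2\}.
\end{equation}
Indeed, suppose that $|\Sigma|\geq2$, and attach a pendant edge at each point of $\Sigma$ to the finite tree that $\Sigma$ spans. The result has $|\Sigma|$ leaves, and each of its other vertices $p$ has valence $v_\Sigma(p)$.

Let $\mathcal K$ be the class of groups all of whose finitely generated subgroups $H$ have the following property. Whenever $H$ has a free affine action on a $\Lambda$-tree $X$, and $\Omega\subseteq X$ is a union of finitely many orbits,
\begin{equation}\label{index}
\sum_{p\in X/H}m_\Omega(p)\ \leq\ |\Omega/H|+2\bt_1(H).
\end{equation}
A group with a free action is torsion-free, since a finite group stabilises a point or a segment of the tree spanned by an orbit.

\begin{lemma}\label{free}
Free groups belong to $\mathcal K$.
\end{lemma}

\pf
For $H=1$ use (\ref{count}). Otherwise let $S$ be a basis of $H$, put $n=|S|$, and let $\Omega_0$ be a set of $r$ orbit representatives for $\Omega$. For a finite set $\Sigma\subseteq X$ put $\Sigma_s=\Sigma\cap s^{-1}\Sigma$ and
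$$c(\Sigma)=|\Sigma|-\sum_{s\in S}|\Sigma_s|.$$
Since the action is free, joining $x$ to $sx$ for $x\in\Sigma_s$ makes $\Sigma$ into a forest with $c(\Sigma)$ components. In particular $c(\Sigma)$ is at least the number of orbits that meet $\Sigma$.

Now let $\Sigma$ be the set of translates of $\Omega_0$ by a ball of positive radius in $H$, so that $c(\Sigma)=r$. Put $\Sigma^j=\{p:m_\Sigma(p)\geq j\}$. Both $\Sigma_s$ and $s\Sigma_s$ lie in $\Sigma$, so $m_{\Sigma_s}(p)\leq\min\{m_\Sigma(p),m_\Sigma(sp)\}$. Using (\ref{count}) we get
\begin{align*}
\sum_{O\in X/H}\max_{p\in O}m_\Sigma(p)\ \leq\ \sum_{j\geq1}c(\Sigma^j)
&=\sum_pm_\Sigma(p)-\sum_{s\in S}\sum_p\min\{m_\Sigma(p),m_\Sigma(sp)\}\\
&\leq(|\Sigma|-2)-\sum_{s\in S}(|\Sigma_s|-2)\ =\ r+2(n-1).
\end{align*}
Let the radius tend to infinity, and recall that $\bt_1(H)=n-1$.
\qed

\begin{proposition}\label{extension}
If a group has a normal subgroup in $\mathcal K$ with amenable quotient, then it belongs to $\mathcal K$.
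\end{proposition}

\pf
Let $H\neq1$ be a subgroup generated by $n$ elements, and let $X$ and $\Omega$ be as in (\ref{index}). There is a normal subgroup $N\in\mathcal K$ of $H$ with $H/N$ amenable. Let $\Omega_0$ be a set of $r$ orbit representatives for $\Omega$. Fix points $p_1,\ldots,p_k$ in distinct orbits, and non-negative integers $m_i\leq m_\Omega(p_i)$. Let $H_L$ be the ball of radius $L$ in $H$. For all large $L$ we have $m_{H_L\Omega_0}(p_i)\geq m_i$ for each $i$.

Attach $2$-cells to the Cayley graph of $H$, one for each vertex and each relator of length at most $L$. Let $\partial_2$ be the boundary map on $\ell^2$ $2$-chains. Let $\rho_L$ be the von Neumann dimension of the closure of its image. As $H$ is infinite, $n-1-\rho_L$ decreases to $\bt_1(H)$ as $L\to\infty$.

Fix $L$ and $\epsilon>0$. By amenability there is a non-empty finite set $\Phi\subseteq H/N$ such that $\Phi^\circ=\{q:qH_L\subseteq\Phi\}$ satisfies $|\Phi^\circ|\geq(1-\epsilon)|\Phi|$. Passing to a suitable component, we may assume that $\Phi$ spans a connected subgraph of the Cayley graph of $H/N$. Let $C$ be a component of the preimage of this subgraph in the Cayley graph of $H$, and let $N_0$ be its stabiliser in $N$. Then $C/N_0$ is a finite graph with vertex set $\Phi$, so $N_0$ is finitely generated. We claim that
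\begin{equation}\label{window}
\bt_1(N_0)\leq(n-1)|\Phi|-\rho_L|\Phi^\circ|.
\end{equation}

If $N_0=1$ this holds because $\rho_L\leq n-1$. Otherwise $N_0$ is infinite, and the space of $\ell^2$ $1$-cycles of $C$ has $N_0$-dimension at most $(n-1)|\Phi|$. Consider the $2$-cells based at vertices of $C$ lying over $\Phi^\circ$. Their boundaries lie in $C$. The kernel of $\partial_2$ on the closed span of these cells is a subspace of the full kernel, so its orthogonal projection has smaller or equal diagonal entries. Hence its $N_0$-dimension is at most $|\Phi^\circ|\dim_H\ker\partial_2$. The boundaries of these cells therefore span a space of $N_0$-dimension at least $\rho_L|\Phi^\circ|$. Since $\bt_1(N_0)$ is the codimension of the closed span of all finite cycles of $C$ in its $\ell^2$-cycles, (\ref{window}) follows.

Let $\Omega'$ be the set of translates of $\Omega_0$ by the vertices of $C$. It consists of $r|\Phi|$ orbits of $N_0$. If $g$ is a vertex of $C$ over $\Phi^\circ$, then $gH_L\Omega_0\subseteq\Omega'$, and so $m_{\Omega'}(gp_i)\geq m_i$. For each $i$ these points $gp_i$ form $|\Phi^\circ|$ orbits of $N_0$. Applying (\ref{index}) to $N_0$ and $\Omega'$ gives
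$$|\Phi^\circ|\sum_im_i\ \leq\ r|\Phi|+2(n-1)|\Phi|-2\rho_L|\Phi^\circ|.$$
Divide by $|\Phi|$, let $\epsilon\to0$, and then let $L\to\infty$. We obtain $\sum_im_i\leq r+2\bt_1(H)$, as required.
\qed

\begin{corollary}\label{line}
Let $H\in\mathcal K$ be non-trivial and finitely generated, with $\bt_1(H)=0$. Then every free affine action of $H$ on a $\Lambda$-tree has an invariant linear subtree.
\end{corollary}

\pf
Let $\mathcal A$ be the invariant set of points $x$ that lie strictly between two points of $Hx$. To see that it is non-empty, take $g\neq1$ and any point $x$, and put $u=\Y(g^{-1}x,x,gx)$. The points $u$ and $gu$ both lie in $[x,gx]$. If $u$ is the nearer to $x$, then $g^{-1}u\in[g^{-1}x,u]$ and $gu\in[u,gx]$. If $gu$ is the nearer, then $g^{-1}u$ and $gu$ both lie in $[x,u]$. In either case $g^{-1}u$, $u$ and $gu$ are collinear. They are distinct, so one of them belongs to $\mathcal A$.

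Suppose that three points of $\mathcal A$ are not collinear. Let $p$ be their median and $\Omega$ the union of their orbits. Then $m_\Omega\geq1$ on $\Omega$. Also $m_\Omega(p)\geq1$, and $m_\Omega(p)\geq2$ if $p\in\Omega$. So the left side of (\ref{index}) exceeds $|\Omega/H|$, a contradiction. Hence $\mathcal A$ spans a linear subtree.
\qed

\noindent\textbf{Proof of Theorem~\ref{necessary}: }
Let $H$ act freely and affinely on a $\Lambda$-tree, where $0\neq\Lambda\leq\R$. Let $K$ be the subgroup of isometries. Then $H/K$ embeds in the multiplicative group of positive reals, so it is free abelian. By base change, $K$ acts freely by isometries on an $\R$-tree. By Rips' theorem, every finitely generated subgroup of $K$ is a free product of free abelian groups and surface groups.

Such a free product has vanishing $\ell^2$-Betti numbers in degrees $n\geq2$, and therefore so does the directed union $K$. By a theorem of Gaboriau \cite[Th\'eor\`eme 6.6]{Gab}, $\bt_n$ vanishes for an extension with infinite amenable quotient whose kernel has finite $\bt_n$. Thus $\bt_n(H)=0$ for $n\geq2$.

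Such a free product also has free commutator subgroup, by the Kurosh subgroup theorem. Lemma~\ref{free} and Proposition~\ref{extension} now give $K\in\mathcal K$, and then $H\in\mathcal K$. If $H\neq1$ and $\bt_1(H)=0$, Corollary~\ref{line} provides an invariant linear subtree. It embeds isometrically in $\R$, and $H$ acts on it faithfully by maps of the form $x\mapsto\pm\beta_gx+\nu_g$. So $H$ embeds in the affine group of $\R$, and is metabelian.
\qed

\section{Hyperbolic groups and one-relator groups}\label{sec-class}

We will use the following results.
\begin{enumerate}
\item[(L)] A finitely generated free-by-(infinite cyclic) group is hyperbolic and locally quasiconvex if and only if it has no subgroup isomorphic to a mapping torus (Linton \cite[Corollary 1.2]{Linton}).
\item[(KL)] A hyperbolic, virtually compact special group $G$ with $\cd_\Q G\leq2$ and $\bt_2(G)=0$ is virtually free-by-cyclic (Kielak and Linton \cite[Theorem 1.1]{KL}).
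\item[(FLS)] Let $G$ be virtually compact special, with every finitely generated subgroup hyperbolic. Then $G$ is locally quasiconvex if and only if it has no subgroup $N\rtimes\Z$ with $N$ a non-trivial free group of finite rank or a closed surface group. In that case $G$ is virtually free-by-cyclic (\cite[Theorem A.2]{FLS}).
\end{enumerate}
Local quasiconvexity is inherited by finite index subgroups and overgroups. Virtually free groups satisfy all the conclusions below, so we may assume that cyclic quotients are infinite.

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}: }
Quasiconvex subgroups of hyperbolic groups are hyperbolic. So by (FLS) the group has a free-by-cyclic subgroup of finite index. By (L) this subgroup contains no mapping torus, and Theorem~\ref{fbc} applies.
\qed

\noindent\textbf{Proof of Theorem~\ref{classification}: }
One implication is Theorem~\ref{main}. For the other, suppose that $G$ is virtually archimedean ATF. Metabelian subgroups of a hyperbolic group are virtually cyclic, and $\ell^2$-Betti numbers are multiplicative in the index. So Theorem~\ref{necessary} gives $\bt_2(G)=0$, and also shows:

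\medskip
\noindent($*$)\ \ every finitely generated subgroup of $G$ with $\bt_1=0$ is virtually cyclic.
\medskip

Mapping tori and surface-by-$\Z$ groups have vanishing $\ell^2$-Betti numbers \cite[Theorem 1.39]{Lueck}, and are not virtually cyclic. So $G$ contains neither. If all finitely generated subgroups of $G$ are hyperbolic, then $G$ is locally quasiconvex by (FLS). If $\cd_\Q G\leq2$, then $G$ is virtually free-by-cyclic by (KL), and hence locally quasiconvex by (L).
\qed

The \emph{primitivity rank} $\pi(w)$ of an element $w\neq1$ of a free group is the least rank of a subgroup that contains $w$ as a non-primitive element, or $\infty$ if there is no such subgroup. Thus $\pi(w)=1$ precisely when $w$ is a proper power.

\begin{corollary}\label{onerel}
Let $G=\langle x_1,\ldots,x_k\ |\ w\rangle$, where $w\neq1$.
\begin{enumerate}
\item[(a)] If $\pi(w)\neq2$ then $G$ is virtually archimedean ATF. In particular this holds for every one-relator group with torsion.
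\item[(b)] If $\pi(w)=2$ and $G$ is hyperbolic, then $G$ is not virtually archimedean ATF.
\end{enumerate}
\end{corollary}

\pf
(a) The group $G$ is virtually free-by-cyclic \cite[Corollaries 1.2 and 1.4]{KL}, and it is hyperbolic and locally quasiconvex \cite[Theorem 1.4]{Linton}. Apply (L) and Theorem~\ref{fbc}.

(b) Here $G$ is torsion-free. By Louder and Wilton \cite{LW} it contains a two-generator one-relator group that is not free. This subgroup has $\bt_1=0$ by Dicks and Linnell \cite{DL}, and it is not virtually cyclic. But the proof of $(*)$ applies to any hyperbolic group that is virtually archimedean ATF.
\qed

\begin{corollary}
There are hyperbolic archimedean ATF groups whose boundary is a Menger curve or a Sierpi\'nski carpet. No finite index subgroup of such a group acts freely by isometries on a $\Lambda$-tree for any $\Lambda$, or is $\ATF(\Z^n)$ for any $n$.
\end{corollary}

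\pf
Fix $k\geq3$. A generic relator $w$ has $\pi(w)=k$ \cite{Puder,Kap}, and defines a hyperbolic group with boundary a Menger curve or a Sierpi\'nski carpet \cite{KSS}. Take the finite index subgroup given by Corollary~\ref{onerel}(a).

These boundaries are connected and have no local cut points, so no finite index subgroup splits over a virtually cyclic subgroup \cite{Bowditch}. A free isometric action would give such a splitting by \cite{KMS} and \cite{Gui}. So would a free affine action on a $\Z^n$-tree with $n$ least possible, by the decomposition in \cite[Theorem 2.1]{OR2}, since the edge groups there are soluble.
\qed

\end{document}
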